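\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Bx}{\operatorname{Box}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The coarse Courant theorem for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear combinations of eigenfunctions of a sub-Laplacian on a closed manifold. We show that a combination of the first $n$ eigenfunctions, with supremum norm one, has at most $C_\varepsilon\delta^{-\varepsilon}n$ nodal domains in which its absolute value exceeds $\delta$, and that the same bound holds in every homological degree. The linear growth in $n$ is optimal, and equiregularity is not assumed. We also bound the number of long bars in the persistence barcode of a function by its horizontal Sobolev norm, with an exponent which is optimal for equiregular structures. This proves two conjectures of I.~Silvestre-Rosell\'o and V.~Stojisavljevi\'c, for which only non-optimal exponents were known. The method resembles in outline a localization scheme introduced by P.~Charron and C.~L\'ena for Schr\"odinger operators.
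\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $M$ be a closed connected manifold of dimension $d$, with a smooth positive measure $dx$. The measure of a set $E$ is written $|E|$. Let $X_1,\dots,X_m$ be smooth real vector fields whose commutators of length at most $s$ span every tangent space. We consider the sub-Laplacian
\[
P=\sum_{i=1}^m X_i^*X_i\,.
\]
The sub-Laplacian of any closed sub-Riemannian manifold has this form: multiply local orthonormal frames by cut-off functions whose squares add up to one.

We list the eigenvalues of $P$ with multiplicity as $0=\la_1<\la_2\le\dots$, and we set $N(\la):=\sharp\{n:\la_n\le\la\}$. The real span of the eigenfunctions with eigenvalue at most $\la$ is denoted by $\cF_\la$.

Throughout, $H_j$ is \v Cech homology with coefficients in a fixed field, and $b_j(M)=\dim H_j(M)$. For a continuous map $F:M\to\R^\ell$ and $\delta>0$, the \emph{coarse nodal count} and the \emph{coarse count of zeros} are
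\begin{align*}
\mu_{j,\delta}(F)&:=\rank\big(H_j(\{|F|>\delta\})\to H_j(\{F\ne0\})\big)\,,\\
\zeta_{j,\delta}(F)&:=\rank\big(H_j(\{F=0\})\to H_j(\{|F|\le\delta\})\big)\,.
\end{align*}
In particular, $\mu_{0,\delta}(F)$ is the number of nodal domains in which $|F|$ exceeds $\delta$ somewhere.

For a continuous $f:M\to\R$, let $\cB_{j,\delta}(f)$ be the number of bars of length greater than $\delta$ in the barcode of $t\mapsto H_j(\{f\le t\})$. This includes the $b_j(M)$ infinite bars. The rank of $H_j(\{f\le t\})\to H_j(\{f\le t'\})$ is at most $\cB_{j,\delta}(f)$ when $t'-t>\delta$. Hence, as in \cite{SS26},
\begin{equation}\label{eqCompare}
\mu_{j,\delta}(F)\le\cB_{j,\delta/2}(-|F|)\,,\qquad \zeta_{j,\delta}(F)\le\cB_{j,\delta/2}(|F|)\,.
\end{equation}

\subsection{Past results}

Courant proved in 1923 \cite{Cou23} that the $n$-th Laplace eigenfunction has at most $n$ nodal domains, and Pleijel improved this bound for large $n$ in 1956 \cite{Ple56}. Pleijel's theorem was extended to a large class of Schr\"odinger operators by Charron and L\'ena in 2021 \cite{CL21}.

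\medskip

It was long asked whether Courant's bound holds for linear combinations of the first $n$ eigenfunctions. Viro gave a counterexample in 1979 \cite{Vir79}. In 2020, Buhovsky, Logunov and Sodin \cite{BLS20} found a smooth metric on the two-dimensional torus for which such a combination has infinitely many nodal domains.

A bound can be recovered by discarding the domains in which the function stays small. This was done on surfaces in 2007 \cite{PS07} and in 2019 \cite{PPS19}. In 2022, Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPPSS} treated all closed Riemannian manifolds and all degrees $j$. They derived their coarse Courant theorem from a bound on $\cB_{j,\delta}$ in terms of Sobolev norms.

\medskip

For a single eigenfunction of a sub-Laplacian, theorems of Courant and Pleijel type were obtained in 2023 \cite{EL23} and in 2024 \cite{FH24}. Linear combinations were considered in 2026 by Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SS26}. For an equiregular structure of homogeneous dimension $Q$ (the definitions are recalled below), they conjectured that, in all degrees,
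\begin{align}
\cB_{j,\delta}(\pm|F|)&\le C\Big(\frac{\|F\|_{W^{k,p}_X}}{\delta}\Big)^{Q/k}+b_j(M)&&\text{if } kp>Q\,,\label{conjSob}\\
\mu_{j,\delta}(F)&\le C\delta^{-Q/k}(\la+1)^{Q/2}&&\text{if } F\in\cF_\la^\ell\,,\ \|F\|_{L^2}=1\,,\ k>Q/2\,.\label{conjCou}
\end{align}
These are Conjectures 1.13 and 1.11 in \cite{SS26}, respectively.

They obtained two kinds of partial results. On compact quotients of stratified groups, and for $j\in\{0,d-1\}$, they proved \eqref{conjSob} with the larger exponent $Qp/(kp-Q)$. This gives \eqref{conjCou} with an arbitrarily small loss in the power of $\la$. On general equiregular manifolds, they proved a version of \eqref{conjCou} with the power $\la^{sd/2}$, which is larger than $\la^{Q/2}$ whenever $s>1$.

\subsection{Aim of this paper}

We prove \eqref{conjSob} and \eqref{conjCou} in full. We also remove the equiregularity assumption. Without it, $N(\la)$ need not behave like a power of $\la$, and the natural question is whether the coarse count is controlled by $N(\la)$ itself, as in Courant's theorem. We show that it is.

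\medskip

For instance, take the Grushin operator on $(\R/2\pi\mathbb Z)^2$, given by $X_1=\partial_x$ and $X_2=\sin(x)\,\partial_y$. For large $\la$, the largest value of $\mu_{0,1/2}(F)$ over all $F\in\cF_\la$ with $\sup|F|=1$ turns out to be of order $\la\log\la$.

\subsection{Main results}

Let $d_i(x)$ be the dimension of the space spanned at $x$ by the commutators of length at most $i$, with $d_0=0$. We set
\[
Q:=\max_{x\in M}\ \sum_{i=1}^s i\,\big(d_i(x)-d_{i-1}(x)\big)\,.
\]
The structure is \emph{equiregular} if every $d_i$ is constant. In that case $Q$ is the homogeneous dimension.

For a word $I=(i_1,\dots,i_h)$, possibly empty, we write $|I|=h$ and $X_I=X_{i_1}\cdots X_{i_h}$. We set $\|F\|_{W^{k,p}_X}:=\sum_{|I|\le k}\|X_IF\|_{L^p}$. The Carnot--Carath\'eodory distance is denoted by $\dist$, and its open balls by $B(x,r)$. We write $u\asymp v$ when $u/v$ is bounded above and below by positive constants. The role of the phase-space volume is played by
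\[
W(r):=\int_M\frac{dx}{|B(x,r)|}\,.
\]

We distinguish two classes of maps.

\begin{definition}
Case A: $F\in C^\infty(M;\R^\ell)$, and we are given an integer $k\ge1$ and $p\in[1,\infty)$ such that $kp>Q$.
\end{definition}

\begin{definition}
Case B: $F\in\cF_\la^\ell$ for some $\la\ge1$. We then set
\[
\|F\|_\la:=\frac1{W(\la^{-1/2})}\int_M\frac{|F(x)|}{|B(x,\la^{-1/2})|}\,dx\,.
\]
\end{definition}

\begin{remark}
The quantity $\|F\|_\la$ is the average of $|F|$ for a probability measure, so $\|F\|_\la\le\sup|F|$. For equiregular structures, \eqref{eqVol} below gives $\|F\|_\la\asymp\|F\|_{L^1}\le C\|F\|_{L^2}$.
\end{remark}

In the statements that follow, $f$ is one of the functions $|F|$ and $-|F|$. When $\ell=1$, we also allow $f=F$. Constants depend on $M$, $dx$, the $X_i$ and $\ell$, as well as on the parameters indicated.

\begin{theorem}[Case A]\label{thmA}
There exists $C=C(k,p)$ such that, for every $F$ as in Case A, every $j\ge0$ and every $\delta>0$,
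\[
\cB_{j,\delta}(f)\le C\Big(\frac{\|F\|_{W^{k,p}_X}}{\delta}\Big)^{Q/k}+b_j(M)\,.
\]
\end{theorem}

This contains \eqref{conjSob}. From it we deduce \eqref{conjCou}, together with the corresponding coarse B\'ezout theorem.

\begin{corollary}\label{corA}
Let $k>Q/2$ be an integer. There exists $C=C(k)$ such that, for $\la\ge0$, $F\in\cF_\la^\ell$ with $\|F\|_{L^2}=1$, $j\ge0$ and $\delta>0$,
\[
\mu_{j,\delta}(F)\le C\delta^{-Q/k}(\la+1)^{Q/2}\,,\qquad \zeta_{j,\delta}(F)\le C\delta^{-Q/k}(\la+1)^{Q/2}+b_j(M)\,.
\]
\end{corollary}

Our second theorem replaces the power of $\la$ by the counting function.

\begin{theorem}[Case B]\label{thmB}
For every $\varepsilon>0$ there exists $C_\varepsilon$ such that, for every $F$ as in Case B, every $j\ge0$ and every $\delta>0$,
\[
\cB_{j,\delta}(f)\le C_\varepsilon\Big(1+\frac{\|F\|_\la}{\delta}\Big)^{\varepsilon}N(\la)\,.
\]
\end{theorem}

In terms of the index of the eigenvalue, it takes the following form.

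\begin{corollary}\label{corB}
Suppose that the components of $F$ are linear combinations of the first $n$ eigenfunctions of $P$, and that $\sup|F|=1$. Then, for $j\ge0$, $0<\delta\le1$ and $\varepsilon>0$,
\[
\mu_{j,\delta}(F)+\zeta_{j,\delta}(F)\le C_\varepsilon\,\delta^{-\varepsilon}\,n\,.
\]
\end{corollary}

These orders of growth are attained.

\begin{theorem}\label{thmC}
Let $\ell=1$ and $0\le j\le d-1$.
\begin{enumerate}
\item There exists $c>0$ such that, for every large $\la$, some $F\in\cF_\la$ satisfies $\sup|F|=1$ and $\mu_{j,1/2}(F)\ge cN(\la)$.
\item Assume that the structure is equiregular. There exists $c=c(k,p)>0$ such that, for every large $\tau$, some smooth $F$ satisfies $\|F\|_{W^{k,p}_X}\le\tau$ and $\cB_{j,1/4}(-|F|)\ge c\,\tau^{Q/k}$.
\end{enumerate}
\end{theorem}

\subsection{Constraints and conditions}

The example in \cite{BLS20} shows that the dependence on $\delta$ cannot be removed from Theorem \ref{thmB}, even for a Riemannian surface.

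\medskip

When the structure is not equiregular, we do not claim that the exponent in Theorem \ref{thmA} is optimal. In that situation we also do not know whether $\|F\|_\la$ can be replaced by $\|F\|_{L^2}$ in Theorem \ref{thmB}. Manifolds with boundary are not considered.

\subsection{Outline of the proof}

Our argument resembles in outline the scheme of \cite{CL21}. There, space is covered by cells of bounded overlap, whose size may vary with the position. Each nodal domain is shown to be localized in some cell, and the domains localized in a given cell are counted by the Faber--Krahn inequality. The sum over the cells is compared with a phase-space integral, and this integral is compared with $N(\la)$ by Dirichlet bracketing.

\medskip

Our local step is different. A linear combination of eigenfunctions is not a ground state on its nodal domains, and the Faber--Krahn inequality says nothing about higher homology. We therefore localize bars rather than nodal domains, and we count them in each cell by real algebraic geometry. Polynomial approximation was used to bound Betti numbers by Yomdin \cite{Yom85}. Its combination with the Mayer--Vietoris sequence for barcodes is due to \cite{BPPPSS}, and is also the method of \cite{SS26}. Choosing the size of the cells from the function itself goes back to \cite{BS67}, and the thresholding in section \ref{secA} is modelled on nonlinear wavelet approximation \cite{DJP92}.

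\medskip

Two of the obstacles identified in \cite{SS26} are polynomial approximation on general structures and subdivision at several scales. For the first, we let the polynomials live on the parameter space of an exponential map which need not be injective. No adapted coordinates are then required, which is why equiregularity plays no role. This is done in section \ref{secCells}. For the second, we take the radius of the cells to be a Lipschitz function of the centre, so that each cell meets a bounded number of others. This is done in section \ref{secPart}, and leads to a single counting estimate, Proposition \ref{propMain}.

\medskip

We apply this estimate to Case A in section \ref{secA} and to Case B in section \ref{secB}. Theorem \ref{thmC} is proved in section \ref{secC}. The proofs of the technical lemmas are collected in the appendices.

\section{Preliminary results}

From now on, $C$ and $c$ are positive constants which may vary between occurrences. They may depend on fixed parameters and cut-off functions, but never on $F$, $\la$, $\delta$, a point of $M$ or a radius.

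By Nash's theorem \cite{Nas52}, we may assume that $M$ is a compact semialgebraic smooth submanifold of some $\R^D$. We write $|x-y|$ for the distance in $\R^D$. The fields $X_i$ are still only assumed to be smooth.

\subsection{Balls, kernels and sampling}\label{secBalls}

Let $Y_1,\dots,Y_q$ be all the iterated commutators of the $X_i$ of lengths $1,\dots,s$, and let $w_i$ be the length of $Y_i$. For $a\in\R^q$ we set
\[
a\cdot Y:=\sum a_iY_i\,,\qquad E_x(a):=\exp(a\cdot Y)(x)\,,\qquad \Bx(r):=\{a:|a_i|\le r^{w_i}\text{ for all }i\}\,.
\]
We use five known results. The first three are due to Nagel, Stein and Wainger \cite{NSW85}; for the form given to the third, see \cite[Section 7.1]{StS18}.

\medskip

\noindent\textbf{(F1)} We have $\dist(x,y)\le C|x-y|^{1/s}$. There exists $\nu\ge1$ such that
\begin{equation}\label{eqDoub}
|B(x,R)|\le C(R/r)^\nu|B(x,r)|\qquad\text{for }0<r\le R\,.
\end{equation}
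Moreover, for $0<r\le1$,
\begin{equation}\label{eqVol}
|B(x,r)|\ge c\,r^Q\,,\qquad\text{and}\qquad |B(x,r)|\asymp r^Q\ \text{ in the equiregular case}\,.
\end{equation}

\noindent\textbf{(F2)} There exist $A_0\ge1$ and $r_0\in(0,1]$ such that $B(x,r/A_0)\subset E_x(\Bx(r))\subset B(x,A_0r)$ for all $x\in M$ and $r\le r_0$.

\medskip

\noindent\textbf{(F3)} For $x\in M$ and $r\le r_0$, there is a diffeomorphism $\Phi_{x,r}$ from the unit ball of $\R^d$ onto an open subset of $B(x,r)$ such that the fields $\Phi_{x,r}^*(rX_i)$ are bounded in every $C^h$ norm, uniformly in $x$ and $r$.

\medskip

For $0<\rho\le1$ and $L>0$, we write
\[
D_{\rho,L}(x,y):=\frac1{|B(x,\rho)|}\Big(1+\frac{\dist(x,y)}\rho\Big)^{-L}.
\]

\noindent\textbf{(F4)} (Jerison and S\'anchez-Calle \cite{JS86}.) The kernel $p_t$ of $e^{-tP}$ satisfies, for $0<t\le1$ and with $X_I$ acting on the first variable,
\[
|X_Ip_t(x,y)|\le C_I\,t^{-|I|/2}\,|B(x,\sqrt t)|^{-1}e^{-c\dist(x,y)^2/t}\,.
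\]

\noindent\textbf{(F5)} (Coulhon, Kerkyacharian and Petrushev \cite[Theorem 3.4]{CKP12}, whose hypotheses follow from (F1) and (F4).) For $\varphi\in C_c^\infty(\R)$, $L>0$ and $0<\rho\le1$, the kernel of $\varphi(\rho^2P)$ is bounded in absolute value by $C_{\varphi,L}D_{\rho,L}(x,y)$.

\medskip

A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. Comparing volumes with \eqref{eqDoub}, we see that
\begin{equation}\label{eqPack}
\text{an $r$-separated subset of a ball of radius $R$ has at most $C(1+R/r)^\nu$ points.}
\end{equation}
For each $\rho>0$ we fix a maximal $\rho$-separated set $Z_\rho\subset M$. The balls $B(z,\rho)$, $z\in Z_\rho$, cover $M$, and the balls $B(z,\rho/2)$ are disjoint. Since $|B(x,\rho)|\asymp|B(z,\rho)|$ for $x\in B(z,\rho)$, we obtain
\begin{equation}\label{eqNet}
\sharp Z_\rho\asymp W(\rho)\,,\qquad W(2\rho)\asymp W(\rho)\,,\qquad W(\rho)\le C\rho^{-Q}\ \text{ for }\rho\le1\,.
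\end{equation}

The next two lemmas are of standard type. They are proved in appendix \ref{appKernel}.

\begin{lemma}\label{lemKernel}
Let $\varphi\in C_c^\infty(\R)$ be real-valued, let $I$ be a word and let $0<\rho\le1$. For every $L$, the kernel of $\rho^{|I|}X_I\varphi(\rho^2P)$ is bounded in absolute value by $CD_{\rho,L}$. This operator and its adjoint are bounded on $L^p$, $1\le p\le\infty$, uniformly in $\rho$. If $\varphi(0)=1$, then for smooth $g$,
\begin{equation}\label{eqApprox}
\sup|\varphi(\rho^2P)g-g|\le C\rho\,\max_i\sup|X_ig|\,.
\end{equation}
\end{lemma}

We now fix an integer $K\ge1$, whose value will be chosen in sections \ref{secA} and \ref{secB}. For a smooth map $G:M\to\R^\ell$ and a ball $B$, we define the \emph{amplitude} of $G$ in $B$ at scale $\rho$ by
\[
[G]_{\rho,B}:=\sup_{B}\sum_{|I|\le sK}\rho^{|I|}|X_IG|\,.
\]

\begin{lemma}\label{lemSample}
Let $0<\rho\le1$ and $1\le p<\infty$. If the components of $G$ belong to $\cF_{4/\rho^2}$, then
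\[
\sum_{z\in Z_\rho}[G]_{\rho,B(z,\rho)}^p\le C\int_M\frac{|G(x)|^p}{|B(x,\rho)|}\,dx\,.
\]
\end{lemma}

\subsection{Cells and polynomial models}\label{secCells}

Carnot--Carath\'eodory balls need not be semialgebraic, so we replace them by comparable sets which are. Let $T_x:\R^q\to\R^D$ be the Taylor polynomial of degree $sK$, at $a=0$, of the map $E_x:\R^q\to M\subset\R^D$.

\begin{definition}
For $x\in M$ and $r>0$, let
\[
\Gamma_{x,r}:=\big\{(y,a)\in M\times\Bx(r):|y-T_x(a)|\le r^{sK}\big\}\,.
\]
The \emph{cell} $S_{x,r}$ is the projection of $\Gamma_{x,r}$ on $M$. A polynomial map $\Pi:\R^q\to\R^\ell$ of degree less than $K$ is an \emph{$\eta$-model} of $F$ on this cell if
\[
|F(y)-\Pi(a)|\le\eta\qquad\text{for all }(y,a)\in\Gamma_{x,r}\,.
\]
\end{definition}

A point of a cell corresponds in general to many parameters $a$. A model is thus a multivalued approximation of $F$.

\begin{lemma}\label{lemCell}
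There exist $A\ge A_0$, $r_1\in(0,r_0]$ and $C$ such that the following holds for $x\in M$ and $r\le r_1$.
\begin{enumerate}
\item $B(x,r/A_0)\subset S_{x,r}\subset B(x,Ar)$.
\item If $r\le\rho\le1$, every smooth $G:M\to\R^\ell$ has an $\eta$-model on $S_{x,r}$ with $\eta=C(r/\rho)^K[G]_{\rho,B(x,Ar)}$.
\end{enumerate}
\end{lemma}

We prove this lemma in appendix \ref{appCell}.

\subsection{Partition and barcode estimates}\label{secPart}

We begin with an elementary way of counting bars. Let $V=(V_1\to\dots\to V_L)$ be a sequence of finite-dimensional vector spaces and linear maps. With $V_0=V_{L+1}=0$, we set
\begin{equation}\label{eqBeta}
\beta(V):=\sum_{l=1}^L\dim\coker(V_{l-1}\to V_l)=\sum_{l=1}^L\dim\ker(V_l\to V_{l+1})\,.
\end{equation}
The two sums agree by the rank-nullity theorem. Their common value is the number of intervals in the decomposition of $V$.

\begin{lemma}\label{lemExact}
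If $V'\to V\to V''$ are morphisms of such sequences, exact at $V$, then $\beta(V)\le\beta(V')+\beta(V'')$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the image of $V'$. Since $U$ is a quotient of $V'$, the first formula in \eqref{eqBeta} gives $\beta(U)\le\beta(V')$. Since $V/U$ embeds in $V''$, the second gives $\beta(V/U)\le\beta(V'')$. The cokernels for $U$, $V$ and $V/U$ form a right exact sequence, so $\beta(V)\le\beta(U)+\beta(V/U)$.
\end{proof}

Let $(U^t)_{t\in\R}$ be an increasing family of compact semialgebraic sets, and write $H_*=\bigoplus_jH_j$. We define
\[
\beta(U):=\sup_{L,\ t_1<\dots<t_L}\beta\big(H_*(U^{t_1})\to\dots\to H_*(U^{t_L})\big)\,.
\]
The module $t\mapsto H_*(U^t)$ is a direct sum of interval modules \cite{CB15}. Any finite collection of its bars is detected by a suitable choice of the $t_l$. Hence it has at most $\beta(U)$ bars.

Finitely many compact semialgebraic sets can be triangulated simultaneously \cite[Theorem 9.2.1]{BCR98}, so the Mayer--Vietoris sequence applies to them. For two such families, Lemma \ref{lemExact} therefore gives
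\begin{equation}\label{eqMV}
\beta(U\cup\tilde U)\le\beta(U)+\beta(\tilde U)+\beta(U\cap\tilde U)\,.
\end{equation}

We write $f=\theta\circ F$, where $\theta$ is $|\cdot|$, $-|\cdot|$ or the identity of $\R$. In each case $\theta$ is semialgebraic and $1$-Lipschitz. To a cell $S=S_{x,r}$ and a polynomial map $\Pi$ of degree less than $K$, we attach the increasing family of compact semialgebraic sets
\begin{equation}\label{eqSub}
S^t:=\big\{y\in M:\ \text{there exists } a \text{ with } (y,a)\in\Gamma_{x,r}\text{ and }\theta(\Pi(a))\le t\big\}\,.
\end{equation}

\begin{lemma}\label{lemHardt}
For every integer $\Lambda\ge1$ there exists $C$ with the following property. If $S_0,\dots,S_\Lambda$ are families of the form \eqref{eqSub}, attached to any cells and any polynomial maps of degree less than $K$, then $\beta\big(S_0\cap(S_1\cup\dots\cup S_\Lambda)\big)\le C$.
\end{lemma}

The proof is in appendix \ref{appHardt}. Repetitions are allowed, so the lemma also covers shorter unions and $S_0$ itself.

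The next lemma is analogous to the localization and counting lemmas of \cite[Section 2.2]{CL21}. It says that long bars can be charged to cells, with a bounded number of bars per cell.

\begin{lemma}\label{lemLoc}
Let $S_1,\dots,S_J$ be cells which cover $M$, each of them meeting at most $\Lambda$ of the others. If $F$ has an $\eta$-model on each $S_i$, then $\cB_{j,3\eta}(f)\le C(\Lambda)\,J$ for all $j$.
\end{lemma}

\begin{proof}
Let $S_i^t$ be the family attached to the $i$-th cell and its model $\Pi_i$. Let $U_i^t:=S_1^t\cup\dots\cup S_i^t$ and $U_0^t:=\emptyset$. The set $S_i^t\cap U_{i-1}^t$ involves only the cells which meet $S_i$. By \eqref{eqMV} and Lemma \ref{lemHardt}, $\beta(U_i)\le\beta(U_{i-1})+C(\Lambda)$. Hence $\beta(U_J)\le C(\Lambda)J$.

Every $y\in M$ has a parameter $a$ in at least one cell $S_i$. For every such pair $(i,a)$, we have $|f(y)-\theta(\Pi_i(a))|\le\eta$. Therefore
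\[
\{f\le t-\eta\}\subset U_J^t\subset\{f\le t+\eta\}\qquad\text{for all }t\,.
\]
The modules $H_j(\{f\le t\})$ and $H_j(U_J^t)$ are thus $\eta$-interleaved. By the stability theorem \cite{CSGO16}, their barcodes are at bottleneck distance at most $\eta$. In particular, the bars of the first which are longer than $3\eta$ are matched with distinct bars of the second. There are at most $\beta(U_J)$ of these.
\end{proof}

We now need covers whose cells are small in prescribed places. We write $\log^+=\max(\log,0)$.

\begin{lemma}\label{lemCover}
Let $0<r_*\le1$. Let $B_\alpha=B(z_\alpha,\rho_\alpha)$ be a finite family of balls, and let $0<r_\alpha\le\rho_\alpha$. There is a cover of $M$ by $J$ cells $S_{x,r}$, with $r\le r_1$, such that:
\begin{enumerate}
\item each cell meets at most $\Lambda$ others, where $\Lambda$ does not depend on $r_*$, the $B_\alpha$ or the $r_\alpha$;
\item for each cell $S_{x,r}$ of the cover, $r\le r_\alpha$ whenever $B(x,Ar)$ meets $B_\alpha$;
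\item $\displaystyle J\le CW(r_*)+C\sum_\alpha\Big[\Big(\frac{\rho_\alpha}{r_\alpha}\Big)^\nu+\log^+\frac{r_*}{\rho_\alpha}\Big]$.
\end{enumerate}
\end{lemma}

This is proved in appendix \ref{appCover}. We can now state the estimate used in both cases.

\begin{proposition}\label{propMain}
There exist $C_0$ and $C$, depending on $K$, with the following property. Let $F=\sum_iG_i$ be a finite or uniformly convergent sum of smooth maps $M\to\R^\ell$. Let $r_*,\rho_i\in(0,1]$ and $\delta,\delta_i>0$, with $C_0\sum_i\delta_i\le\delta$. For $z\in Z_{\rho_i}$, set $a_{i,z}:=[G_i]_{\rho_i,B(z,\rho_i)}$. Then, for all $j$,
\begin{equation}\label{eqMain}
\cB_{j,\delta}(f)\le CW(r_*)+C\sum_i\ \sum_{\substack{z\in Z_{\rho_i}\\ a_{i,z}>\delta_i}}\Big[\Big(\frac{a_{i,z}}{\delta_i}\Big)^{\nu/K}+\log^+\frac{r_*}{\rho_i}\Big]\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Then there are finitely many pairs $\alpha=(i,z)$ with $a_{i,z}>\delta_i$, since each contributes at least $1$ to the sum. We apply Lemma \ref{lemCover} to these pairs, with
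\[
B_\alpha:=B(z,\rho_i)\,,\qquad r_\alpha:=\rho_i\,(\delta_i/a_{i,z})^{1/K}\,.
\]
The number of cells is then bounded by the right-hand side of \eqref{eqMain}.

Let $S_{x,r}$ be one of the cells and let $B:=B(x,Ar)$. For a given $i$, choose $z\in Z_{\rho_i}$ which maximizes $a_{i,z}$ among the points such that $B(z,\rho_i)$ meets $B$. Since these balls cover $B$, we have $[G_i]_{\rho_i,B}\le a_{i,z}$. There are two possibilities.
\begin{itemize}
\item If $a_{i,z}\le\delta_i$, then $|G_i|\le\delta_i$ on $B$, so the zero polynomial is a $\delta_i$-model of $G_i$.
\item If $a_{i,z}>\delta_i$, then $r\le r_{(i,z)}\le\rho_i$. Lemma \ref{lemCell} gives a model of $G_i$ with error at most $C(r/\rho_i)^Ka_{i,z}\le C\delta_i$.
\end{itemize}
Only finitely many of these models are nonzero. Their sum has degree less than $K$, and it is an $\eta$-model of $F$ with $\eta=C'\sum_i\delta_i$ for some constant $C'$. We set $C_0:=3C'$, so that $3\eta\le\delta$, and we apply Lemma \ref{lemLoc}.
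\end{proof}

\section{Maps with bounded Sobolev norm}\label{secA}

\subsection{Construction of the partition}

Let $F$, $k$ and $p$ be as in Case A. Theorem \ref{thmA} is clear for $F=0$, so by homogeneity we assume that $\|F\|_{W^{k,p}_X}=1$. We set
\[
\sigma:=\frac12\Big(k-\frac Qp\Big)>0\,,
\]
and we choose $K$ so large that
\begin{equation}\label{eqKappa}
\kappa:=\frac\nu K\le\min\Big(1,\frac{Q}{2(k+\sigma)}\Big)\,.
\end{equation}

Fix a real-valued $\chi\in C_c^\infty((-4,4))$ equal to $1$ on $[-1,1]$, and let $\psi(u):=\chi(u)-\chi(4u)$. With $\rho_i:=2^{-i}$, we define
\[
G_0:=\chi(P)F\,,\qquad G_i:=\psi(\rho_i^2P)F\quad\text{for }i\ge1\,.
\]
The partial sums of $\sum G_i$ are $\chi(\rho_i^2P)F$. They converge uniformly to $F$ by \eqref{eqApprox}. The cells will be those which Proposition \ref{propMain} attaches to this decomposition, and we keep the notation $a_{i,z}$ used there.

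\begin{lemma}\label{lemPieces}
For all $i\ge0$, we have $\sum_{z\in Z_{\rho_i}}a_{i,z}^p\le C\,2^{i(Q-kp)}$.
\end{lemma}

\begin{proof}
The components of $G_i$ belong to $\cF_{4/\rho_i^2}$. By Lemma \ref{lemSample} and \eqref{eqVol}, it is enough to show that $\|G_i\|_{L^p}\le C\rho_i^k$. For $i=0$ this follows from Lemma \ref{lemKernel}.

Let $i\ge1$. Since $\psi$ vanishes near $0$, the function $\psi_h(u):=u^{-h}\psi(u)$ belongs to $C_c^\infty(\R)$ for every integer $h$. If $k=2h$, then
\[
G_i=\rho_i^{k}\,\psi_h(\rho_i^2P)\,P^hF\,.
\]
If $k=2h+1$, then
\[
G_i=\rho_i^{k}\sum_{l=1}^m\big(\rho_iX_l\,\psi_{h+1}(\rho_i^2P)\big)^*\,X_lP^hF\,.
\]
Each $X_l^*$ is the sum of $-X_l$ and a smooth function. Hence $P^hF$ in the first case, and $X_lP^hF$ in the second, have $L^p$ norm at most $C$. Lemma \ref{lemKernel} gives the claim.
\end{proof}

In particular, we recover the Sobolev embedding:
\begin{equation}\label{eqSup}
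\sup|F|\le\sum_{i\ge0}\max_za_{i,z}\le C\sum_{i\ge0}2^{-2\sigma i}=:C_1\,.
\end{equation}

\subsection{Bar count estimates}

\begin{lemma}\label{lemCountA}
If $0<\delta<2C_1$, then $\cB_{j,\delta}(f)\le C\delta^{-Q/k}$.
\end{lemma}

\begin{proof}
Let $i_0\ge0$ be the smallest integer such that $2^{-i_0k}\le\delta$. Since $\delta<2C_1$, we have $2^{-i_0k}\asymp\delta$. We apply Proposition \ref{propMain} with
\[
r_*:=2^{-i_0}\,,\qquad\delta_i:=c_0\,2^{-i_0k}\,2^{-\sigma|i-i_0|}\,.
\]
Here $c_0>0$ is a constant, small enough to ensure that $C_0\sum\delta_i\le\delta$. By \eqref{eqNet}, $W(r_*)\le C2^{i_0Q}$. By Lemma \ref{lemPieces},
\begin{equation}\label{eqLevel}
\sum_{z\in Z_{\rho_i}}\Big(\frac{a_{i,z}}{\delta_i}\Big)^p\le C\,2^{iQ}\,2^{(i_0-i)kp+\sigma p|i-i_0|}\,.
\end{equation}

Suppose first that $i=i_0+u$ with $u\ge1$. Since $\kappa\le p$, each term of \eqref{eqMain} with this index $i$ is at most $(1+u)(a_{i,z}/\delta_i)^p$. As $Q-kp=-2\sigma p$, inequality \eqref{eqLevel} shows that these terms add up to at most
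\[
C\,2^{i_0Q}\,(1+u)\,2^{-\sigma pu}\,.
\]

Suppose next that $i=i_0-u$ with $0\le u\le i_0$. Then $\log^+(r_*/\rho_i)=0$. We use H\"older's inequality, the bound $\sharp Z_{\rho_i}\le C2^{iQ}$, and then \eqref{eqLevel} and \eqref{eqKappa}:
\[
\sum_{z\in Z_{\rho_i}}\Big(\frac{a_{i,z}}{\delta_i}\Big)^\kappa\le(\sharp Z_{\rho_i})^{1-\frac\kappa p}\Big(\sum_{z\in Z_{\rho_i}}\Big(\frac{a_{i,z}}{\delta_i}\Big)^p\Big)^{\frac\kappa p}\le C\,2^{iQ}\,2^{u(k+\sigma)\kappa}\le C\,2^{i_0Q}\,2^{-uQ/2}\,.
\]

Both bounds are summable in $u$. Hence $\cB_{j,\delta}(f)\le C2^{i_0Q}\le C\delta^{-Q/k}$.
\end{proof}

\subsection{Completing the proof}

By \eqref{eqSup}, every finite bar of $f$ has length at most $2C_1$. For $\delta\ge2C_1$ we therefore have $\cB_{j,\delta}(f)=b_j(M)$. Together with Lemma \ref{lemCountA}, this proves Theorem \ref{thmA}.

\medskip

Now let $F$ be as in Corollary \ref{corA}, and let $\rho:=(\la+1)^{-1/2}$. Then $F=\chi(\rho^2P)F$, so Lemma \ref{lemKernel} gives
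\[
\|F\|_{W^{k,2}_X}\le C(\la+1)^{k/2}\,.
\]
The bound for $\zeta_{j,\delta}$ follows from \eqref{eqCompare} and Theorem \ref{thmA} with $p=2$.

If $\delta\ge\sup|F|$, then $\mu_{j,\delta}(F)=0$. Otherwise $\delta<C_1\|F\|_{W^{k,2}_X}$ by \eqref{eqSup}. In that case \eqref{eqCompare} and Lemma \ref{lemCountA}, applied to $F/\|F\|_{W^{k,2}_X}$, give the bound for $\mu_{j,\delta}$. This proves Corollary \ref{corA}.

\section{Linear combinations of eigenfunctions}\label{secB}

\subsection{Construction of the partition and bar count}

Let $F$ be as in Case B, and set $\rho:=\la^{-1/2}$. Given $\varepsilon>0$, we choose $K$ such that $\kappa:=\nu/K\le\min(1,\varepsilon)$. This time a single scale is enough.

\begin{lemma}\label{lemCountB}
For all $\delta>0$, we have $\cB_{j,\delta}(f)\le C\,W(\rho)\,\big(1+(\|F\|_\la/\delta)^\kappa\big)$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{propMain} to the sum with the single term $G_1=F$, taking $\rho_1=r_*=\rho$ and $\delta_1=\delta/C_0$. This gives
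\[
\cB_{j,\delta}(f)\le CW(\rho)+C\delta^{-\kappa}\sum_{z\in Z_\rho}a_{1,z}^\kappa\,.
\]
Lemma \ref{lemSample} with $p=1$ gives $\sum_za_{1,z}\le CW(\rho)\|F\|_\la$. By H\"older's inequality and \eqref{eqNet},
\[
\sum_{z\in Z_\rho}a_{1,z}^\kappa\le(\sharp Z_\rho)^{1-\kappa}\Big(\sum_{z\in Z_\rho}a_{1,z}\Big)^\kappa\le CW(\rho)\|F\|_\la^\kappa\,.\qedhere
\]
\end{proof}

\subsection{Weyl's law up to constants}

The following comparison is due to Fefferman and Phong \cite{FP83}. We include the short proof.

\begin{lemma}\label{lemWeyl}
For $\la\ge1$, we have $N(\la)\asymp W(\la^{-1/2})$.
\end{lemma}

\begin{proof}
By (F4), $N(\la)\le e\int_Mp_{1/\la}(x,x)\,dx\le CW(\la^{-1/2})$.

The lower bound is obtained by Dirichlet bracketing. For $R>0$ and $z\in Z_R$, let $u_z:=(1-2\dist(\cdot,z)/R)_+$. This function is Lipschitz for $\dist$. It therefore lies in the form domain of $P$, and $\sum_i|X_iu_z|^2\le C/R^2$ almost everywhere \cite{GN98}. It vanishes outside $B(z,R/2)$ and is at least $1/2$ on $B(z,R/4)$. By \eqref{eqDoub}, its Rayleigh quotient is at most $C_2R^{-2}$ for some constant $C_2$.

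The balls $B(z,R/2)$ are disjoint, so the min-max principle gives $N(C_2R^{-2})\ge\sharp Z_R$. We take $R=(C_2/\la)^{1/2}$ and use \eqref{eqNet}.
\end{proof}

\subsection{Completing the proof}

Theorem \ref{thmB} follows from Lemmas \ref{lemCountB} and \ref{lemWeyl}, since $1+t^\kappa\le2(1+t)^\varepsilon$ for $t\ge0$.

\medskip

By Lemma \ref{lemWeyl} and \eqref{eqNet}, $N(\la)\le CN(\la/2)$ for $\la\ge2$. If $\la_n\ge2$, then $N(\la_n/2)<n\le N(\la_n)$, and so
\begin{equation}\label{eqIndex}
N(\la_n/2)\asymp n\asymp N(\la_n)\,.
\end{equation}
It follows that $N(\max(\la_n,2))\le Cn$ for all $n$. Corollary \ref{corB} now follows from \eqref{eqCompare} and Theorem \ref{thmB}, applied with $\la=\max(\la_n,2)$.

\section{Lower bounds}\label{secC}

\subsection{Construction of a test function}

\begin{lemma}\label{lemTest}
Let $0\le j\le d-1$ and $0<R\le r_0$. There is a smooth function $g:M\to[-1,1]$, with $|X_Ig|\le C_IR^{-|I|}$ for every word $I$, which has the following property. If $F:M\to\R$ is continuous and $\sup|F-g|\le1/4$, then $\mu_{j,\delta}(F)\ge cW(R)$ for all $0<\delta<3/4$.
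\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the sphere of radius $1/2$ centred at the origin of $\R^{j+1}\subset\R^d$. Let $O_0$ be its open $1/4$-neighbourhood in $\R^d$, which retracts onto $\Sigma_0$. Fix $h\in C_c^\infty(O_0)$ with $0\le h\le1$ and $h=1$ on $\Sigma_0$. Using the maps in (F3), we set
\[
g:=-1+2\sum_{z\in Z_{2R}}h\circ\Phi_{z,R}^{-1}\,,\qquad\Sigma:=\bigcup_{z\in Z_{2R}}\Phi_{z,R}(\Sigma_0)\,,\qquad O:=\bigcup_{z\in Z_{2R}}\Phi_{z,R}(O_0)\,,
\]
where each term of the sum is extended by zero. The unions are disjoint, and the bounds on $X_Ig$ follow from (F3).

If $\sup|F-g|\le1/4$, then $\Sigma\subset\{F>\delta\}$ and $\{F>0\}\subset O$. We map $\{F>0\}$ to $\Sigma$ by the retraction of $O$, and we map $\{F<0\}$ to one point of $\Sigma$. This defines a continuous retraction of $\{F\neq0\}$ onto $\Sigma$. The identity of $H_j(\Sigma)$ therefore factors through $H_j(\{|F|>\delta\})\to H_j(\{F\ne0\})$. Hence
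\[
\mu_{j,\delta}(F)\ge\dim H_j(\Sigma)\ge\sharp Z_{2R}\ge cW(R)\,.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

For part (1) of Theorem \ref{thmC}, let $\rho:=\la^{-1/2}$ and $R:=C_3\rho$. Fix a real-valued $\varphi\in C_c^\infty((-1,1))$ with $\varphi(0)=1$, and set $F:=\varphi(\rho^2P)g\in\cF_\la$. By \eqref{eqApprox}, $\sup|F-g|\le C/C_3$. We choose the constant $C_3$ so that this is at most $1/4$. Then $R\le r_0$ for large $\la$.

We have $0<\sup|F|\le5/4$. By Lemmas \ref{lemTest} and \ref{lemWeyl},
\[
\mu_{j,1/2}\big(F/\sup|F|\big)\ge\mu_{j,5/8}(F)\ge cW(R)\ge cN(\la)\,.
\]

For part (2), we take $F=g$, so that $\|F\|_{W^{k,p}_X}\le C_4R^{-k}$ for some constant $C_4$. By \eqref{eqCompare}, Lemma \ref{lemTest} and \eqref{eqVol}, we have $\cB_{j,1/4}(-|F|)\ge cR^{-Q}$. The choice $R=(C_4/\tau)^{1/k}$ ends the proof.

\begin{remark}
Taking $\la=\la_n/2$ in part (1) and using \eqref{eqIndex}, we see that the factor $n$ in Corollary \ref{corB} is optimal for $0\le j\le d-1$. For the Grushin example of the introduction, $|B((x,y),r)|\asymp r^2(r+|\sin x|)$. This gives $N(\la)\asymp\la\log\la$, and hence the order stated there.
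\end{remark}

\appendix

\section{Proofs of lemmas \ref{lemKernel} and \ref{lemSample}}\label{appKernel}

We write $D_L:=D_{\rho,L}$ and $e(x,y):=1+\dist(x,y)/\rho$. The triangle inequality and \eqref{eqDoub} give
\begin{equation}\label{eqMove}
e(x,y)\le e(x,z)\,e(z,y)\,,\qquad |B(z,\rho)|^{-1}\le C\,e(x,z)^\nu\,|B(x,\rho)|^{-1}\,.
\end{equation}
Summing over dyadic annuli and using \eqref{eqDoub}, \eqref{eqPack} and \eqref{eqMove}, we find that for $L>2\nu$,
\begin{equation}\label{eqSchur}
\int_MD_L(x,y)\,dy\le C\,,\qquad\int_MD_L(x,y)\,dx\le C\,,\qquad\sum_{z\in Z_\rho}D_L(z,x)\le\frac C{|B(x,\rho)|}\,.
\end{equation}

\subsection{Proof of lemma \ref{lemKernel}}

We write $\varphi(\rho^2P)=e^{-\rho^2P}\tilde\varphi(\rho^2P)$, with $\tilde\varphi(u):=e^u\varphi(u)$. Let $L':=L+3\nu+1$. By (F4) and (F5), the kernel of $\rho^{|I|}X_I\varphi(\rho^2P)$ is bounded by $C\int D_{L'}(x,z)D_{L'}(z,y)\,dz$. By \eqref{eqMove},
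\[
D_{L'}(x,z)\,D_{L'}(z,y)\le C\,D_L(x,y)\,D_{2\nu+1}(x,z)\,.
\]
Integrating in $z$ gives the kernel bound. The $L^p$ bounds follow from \eqref{eqSchur} and Schur's test.

If $\varphi(0)=1$, then $\varphi(\rho^2P)1=1$. Moreover, $|g(x)-g(y)|\le C\dist(x,y)\max_i\sup|X_ig|$. Hence
\[
|\varphi(\rho^2P)g(x)-g(x)|\le C\rho\,\max_i\sup|X_ig|\int_MD_{2\nu+2}(x,y)\,e(x,y)\,dy\,,
\]
and \eqref{eqApprox} follows from \eqref{eqSchur}.

\subsection{Proof of lemma \ref{lemSample}}

Choose $\varphi$ equal to $1$ on $[0,4]$, so that $G=\varphi(\rho^2P)G$. Fix $L>2\nu$. For $y\in B(z,\rho)$, \eqref{eqMove} gives $D_L(y,x)\le CD_L(z,x)$. Lemma \ref{lemKernel} then yields
\[
[G]_{\rho,B(z,\rho)}\le C\int_MD_L(z,x)\,|G(x)|\,dx\,.
\]
By H\"older's inequality and the first bound in \eqref{eqSchur}, the $p$-th power of the right-hand side is at most $C\int D_L(z,x)|G(x)|^p\,dx$. We sum over $z\in Z_\rho$ and use the third bound in \eqref{eqSchur}.

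\section{Proof of lemma \ref{lemCell}}\label{appCell}

The map $(x,a)\mapsto E_x(a)$ is smooth and $M$ is compact. For $r\le1$ and $a\in\Bx(r)$ we have $|a|\le Cr$, and therefore $|E_x(a)-T_x(a)|\le Cr^{sK+1}$. We choose $r_1\le r_0$ so that this is at most $r^{sK}$ when $r\le r_1$. Then $(E_x(a),a)\in\Gamma_{x,r}$ for all $a\in\Bx(r)$, and (F2) gives $B(x,r/A_0)\subset S_{x,r}$.

\medskip

Now let $(y,a)\in\Gamma_{x,r}$, so that $|y-E_x(a)|\le2r^{sK}$. By (F1), there is a horizontal curve from $E_x(a)$ to $y$ of length at most $C_5r^K\le C_5r$, for some constant $C_5$. We set $A:=A_0+C_5$. By (F2), this curve stays in $B:=B(x,Ar)$. In particular $y\in B$, which proves (1).

\medskip

For (2), we define
\[
\Pi(a):=\sum_{h=0}^{K-1}\frac1{h!}\big((a\cdot Y)^hG\big)(x)\,.
\]
This is a polynomial in $a$ of degree less than $K$. The $h$-th derivative of $t\mapsto G(E_x(ta))$ is $((a\cdot Y)^hG)(E_x(ta))$, and $E_x(ta)\in B$ for $0\le t\le1$. By Taylor's formula,
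\[
|G(E_x(a))-\Pi(a)|\le\sup_B|(a\cdot Y)^KG|\,.
\]

The operator $(a\cdot Y)^K$ is the sum of the terms $a_{i_1}\cdots a_{i_K}Y_{i_1}\cdots Y_{i_K}$. Each product $Y_{i_1}\cdots Y_{i_K}$ is a combination, with constant coefficients, of operators $X_I$ with $|I|=w_{i_1}+\dots+w_{i_K}$. For these words we have $K\le|I|\le sK$ and $|a_{i_1}\cdots a_{i_K}|\le r^{|I|}$. Since $r\le\rho$, it follows that
\[
|G(E_x(a))-\Pi(a)|\le C(r/\rho)^K[G]_{\rho,B}\,.
\]

Finally, we integrate along the horizontal curve above and use $\rho\le1$:
\[
|G(y)-G(E_x(a))|\le Cr^K\rho^{-1}[G]_{\rho,B}\le C(r/\rho)^K[G]_{\rho,B}\,.
\]
Adding the last two inequalities proves (2).

\section{Proof of lemma \ref{lemHardt}}\label{appHardt}

We use Hardt's theorem \cite{Har80}, \cite[Theorem 9.3.2]{BCR98}. It states that the target of a continuous semialgebraic map $\pi$ has a finite semialgebraic partition such that, for each piece $E$, there is a homeomorphism from $\pi^{-1}(E)$ to the product of $E$ with one fibre, under which $\pi$ becomes the projection onto $E$.

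\medskip

A family of the form \eqref{eqSub} is determined by $r$ and by the coefficients of $T_x$ and $\Pi$. These polynomials have bounded degree. We collect these data for $S_0,\dots,S_\Lambda$ in a parameter $\xi$, letting the radii be arbitrary positive numbers and the coefficients be arbitrary real numbers. Write
\[
U_\xi^t:=S_0^t\cap(S_1^t\cup\dots\cup S_\Lambda^t)\,.
\]
By the Tarski--Seidenberg theorem, $\{(\xi,t,y):y\in U^t_\xi\}$ is a single semialgebraic set. We apply Hardt's theorem to its projection $(\xi,t,y)\mapsto(\xi,t)$. This has two consequences, with a constant $C$ independent of $\xi$.

First, the compact semialgebraic sets $U^t_\xi$ fall into finitely many homeomorphism types. Hence $\dim H_*(U^t_\xi)\le C$.

Second, the fibres of a semialgebraic set have a bounded number of connected components, so the pieces of the partition cut each line $\{\xi\}\times\R$ into a bounded number of points and intervals. Thus, for fixed $\xi$, we can remove at most $C$ points from $\R$ so that the projection
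\[
\widehat U:=\{(\tau,y):y\in U_\xi^\tau\}\longrightarrow\R\,,\qquad(\tau,y)\mapsto\tau\,,
\]
is trivial over each of the remaining open intervals.

\medskip

Let $t'<t$ lie in one of these intervals, and write $\widehat U_t:=\widehat U\cap\{\tau\le t\}$. The trivialization gives a deformation retraction of $\widehat U_t$ onto $\widehat U_{t'}$.

Since the family is increasing, $(\tau,y)\mapsto y$ maps $\widehat U_t$ onto $U_\xi^t$. This map is a homotopy equivalence: $y\mapsto(t,y)$ is a section, and raising $\tau$ linearly to $t$ provides the homotopy. The same holds at level $t'$, and these maps commute with the inclusions. Therefore $H_*(U_\xi^{t'})\to H_*(U_\xi^t)$ is an isomorphism.

\medskip

In any sequence $H_*(U_\xi^{t_1})\to\dots\to H_*(U_\xi^{t_L})$, all the maps except at most $2C$ are thus isomorphisms. The first formula in \eqref{eqBeta} gives $\beta(U_\xi)\le(2C+1)C$.

\section{Proof of lemma \ref{lemCover}}\label{appCover}

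We set
\[
R(x):=\min\Big(r_*\,,\ \min_\alpha\big(r_\alpha+\dist(x,B_\alpha)\big)\Big)\,,\qquad r(x):=\gamma R(x)\,,\qquad\gamma:=\min\Big(r_1,\frac1{3A}\Big)\,.
\]
The function $R$ is $1$-Lipschitz and bounded away from zero. Hence $r$ is $\gamma$-Lipschitz, and $r\le r_1$.

Let $\mathcal X\subset M$ be a maximal set such that the balls $B(x,r(x)/(4A_0))$, $x\in\mathcal X$, are disjoint. It is finite by \eqref{eqPack}. Our cells are the sets $S_{x,r(x)}$, $x\in\mathcal X$.

\medskip

These cells cover $M$. Indeed, given $y\in M$, maximality provides $x\in\mathcal X$ with
\[
\dist(x,y)<\frac{r(x)+r(y)}{4A_0}\,.
\]
The Lipschitz bound then gives $r(y)\le2r(x)$. So $\dist(x,y)<r(x)/A_0$, and $y\in S_{x,r(x)}$ by Lemma \ref{lemCell}.

\medskip

To prove (1), suppose that the cells centred at $x$ and $x'$ meet. Then $\dist(x,x')<A(r(x)+r(x'))$, so
\[
|r(x)-r(x')|\le\tfrac13\big(r(x)+r(x')\big)\,,\qquad\text{that is,}\qquad \tfrac12r(x)\le r(x')\le2r(x)\,.
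\]
The points $x'$ therefore form an $r(x)/(8A_0)$-separated subset of $B(x,3Ar(x))$. Their number is bounded by \eqref{eqPack}.

\medskip

To prove (2), suppose that $B(x,Ar(x))$ meets $B_\alpha$. Then $R(x)\le r_\alpha+Ar(x)\le r_\alpha+R(x)/3$. Hence $r(x)\le R(x)/3\le r_\alpha$.

\medskip

It remains to prove (3). The points $x\in\mathcal X$ with $R(x)=r_*$ are $cr_*$-separated. By \eqref{eqPack}, each ball $B(z,r_*)$ with $z\in Z_{r_*}$ contains at most $C$ of them. Their total number is therefore at most $CW(r_*)$.

Every other point of $\mathcal X$ satisfies $R(x)=r_\alpha+\dist(x,B_\alpha)<r_*$ for some $\alpha$. We fix $\alpha$ and group these points according to the value $t=2^hr_\alpha$, $h\ge0$, for which $t\le R(x)<2t$. Only values $t<r_*$ occur. For a given $t$, the points are $ct$-separated and lie in $B(z_\alpha,\rho_\alpha+2t)$, so there are at most $C(1+\rho_\alpha/t)^\nu$ of them.

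The values $t\le\rho_\alpha$ contribute a geometric sum, which is at most $C(\rho_\alpha/r_\alpha)^\nu$. The values $\rho_\alpha<t<r_*$ contribute at most $C(1+\log^+(r_*/\rho_\alpha))$. Since $\rho_\alpha/r_\alpha\ge1$, summing over $\alpha$ gives (3).

\end{document}
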